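\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cory}[theo]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Proof}{\noindent{\bf Proof:} }
\newcommand{\QED}{\hfill\rule{6pt}{6pt}\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\begin{frontmatter}

\title{Impulse Stability of Large Flocks: Arbitrary Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider $N$ oscillators that follow a leader, each using the relative positions and velocities of the agents it observes. The leader is kicked into unit velocity. On a string, asymmetric weights are known to cause exponentially large transients. We prove lower bounds that hold on every weighted directed graph. Let $Z$ be the largest deviation of an agent at distance $d$ from the leader, and let $h$ be the mean time that the random walk given by the weights needs to get from that agent to the leader. Then $\log(3+Z)\ge c\,d^2/h$, even if delays and velocity gains vary from edge to edge. If they do not vary, then also $\log(3+Z)\ge c\,d/(\lambda^{-1/2}+\log(N/d))$, where $\lambda$ is the smallest eigenvalue of the reduced Laplacian. Both terms in the denominator are of optimal order. As applications we obtain an optimal trade-off between stability margin and transients, show that lattice flocks in any dimension have polynomial transients exactly when they are symmetric, and find the width of the transition on the string.
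\end{abstract}

\end{frontmatter}

\section{Introduction}

In this note we ask which communication graphs allow a large flock to follow a sudden change in its leader's velocity without violent transients. Veerman and Tangerman \cite{VT} studied this for a string in which each agent gives weight $1-\rho$ to the agent in front and weight $\rho$ to the agent behind. They conjectured that the response of the last agent grows exponentially in $N$ unless $\rho=\frac12$, and had only a heuristic argument for $\rho<\frac12$. Our aim is to find what replaces the condition $\rho=\frac12$ on an arbitrary network.

Label the leader $0$ and the followers $1,\dots,N$. Follower $k$ has weights $p_{kj}\ge0$ ($j\ne k$), and the unit of time is chosen so that $\sum_jp_{kj}\le1$. We say that $k$ \emph{observes} $j$ if $p_{kj}>0$. The length $d_k$ of the shortest chain of observations from $k$ to the leader is assumed finite. We study
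\begin{equation}\label{eq:model}
\ddot z_k=\sum_{j=0}^N p_{kj}\Big[(z_j-z_k)+\mu_{kj}*(\dot z_j-\dot z_k)\Big],
\end{equation}
where the $\mu_{kj}$ are real measures on $[0,\infty)$ of total variation at most a fixed $\beta>0$. Everything is at rest for $t<0$, the followers start with $z_k(0)=\dot z_k(0)=0$, and $z_0(t)=t$ for $t\ge0$. The choice $\mu_{kj}=b_{kj}\delta_0$ gives each edge its own velocity gain, of either sign. A reaction delay $\tau$ corresponds to $b\delta_\tau$ minus Lebesgue measure on $[0,\tau]$. We call the flock \emph{uniform} if all $\mu_{kj}$ equal one measure $\mu$, and \emph{standard} if moreover $\mu=b\delta_0$ with $b>0$. The string of \cite{VT}, with gains $f,g<0$, is a standard flock with $b=|g|/\sqrt{|f|}$ after time is rescaled. Following \cite{VT} we measure transients by
\[
Z_k^{(i)}=\operatorname*{ess\,sup}_{t>0}\big|z_k^{(i)}(t)-z_0^{(i)}(t)\big|\quad(i=0,1,2),\qquad Z_k=Z_k^{(0)},\qquad Z=\max_kZ_k .
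\]

For fixed $\rho$ the conjecture of \cite{VT} has since been settled; see \cite{TVS} and \cite[Theorem 4.2]{V}. Later work on exponential amplification has also dealt with strings, mostly in the frequency domain. Herman, Martinec, Hur\'ak and \v Sebek \cite{HMHS1,HMHS2} proved that on a path graph a uniform lower bound on the Laplacian eigenvalues forces exponential growth of the $H_\infty$ norm. Middleton and Braslavsky \cite{MB} bounded that norm from below for strings of limited communication range, under an assumption on their settling behavior. For different position and velocity weights, the transients of homogeneous strings were derived in \cite{CHV} from a set of conjectures, and \cite{MHS} shows that asymmetric position weights make their $H_\infty$ norms unbounded. For heterogeneous strings, \cite{HKA} proves an exponential \emph{upper} bound, observes exponential growth numerically, and suggests that other graphs may behave similarly. Beyond strings, asymmetric weights give lattices a stability margin independent of their size \cite{HB}, and some families of graphs lose asymptotic stability as they grow \cite{TBS}.

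Here we treat all graphs, in the time domain. Let $h_k$ be the mean time to reach the leader from $k$ for the random walk with jump rates $p_{kj}$, and let $\lambda$ be the smallest eigenvalue of the reduced Laplacian. Theorem \ref{theo:hit} shows that every flock satisfies
\begin{equation}\label{eq:A}
Z\ge c\max_k\sqrt{h_k}\qquad\text{and}\qquad \log(3+Z_k)\ge c\,\frac{d_k^2}{h_k}\,.
\end{equation}
Thus the walk must be neither trapped nor much faster than diffusive. These are the two failures seen on the string, for $\rho>\frac12$ and $\rho<\frac12$ respectively. Theorem \ref{theo:gap} shows that every uniform flock satisfies
\begin{equation}\label{eq:B}
\log(3+Z_k)\ge \frac{c\,d_k}{\lambda^{-1/2}+\log(N/d_k)}\,.
\end{equation}
This extends the trade-off of \cite{HMHS1} to all graphs and all values of $\lambda$. The logarithm does not appear on a string, but Theorem \ref{theo:sharp} shows that it is needed in general. Section \ref{sec:impulse} contains matching upper bounds and the applications.

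\medskip
\noindent{\bf Notational Conventions:} We put $W=1+2\beta$ and $\gamma=(4W)^{-4}$. For standard flocks $\beta=b$. Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $\beta$. The lower bounds do not assume asymptotic stability, and $Z_k^{(i)}=\infty$ is allowed. A hat denotes the Laplace transform.

\section{Preliminary Results}

In this section we collect three estimates. The first says that the kick travels at bounded speed.

\begin{prop}\label{prop:speed}
Let $y=2W$. Equation (\ref{eq:model}) has a unique solution, and
\[
|z_k^{(i)}(t)|\le y^{i-1}\,3^{-d_k}e^{yt}\qquad(k\ge1,\ i=0,1,2).
\]
\end{prop}

\Proof Use the norm $\|v\|=\sup_{t\ge0}e^{-yt}|v(t)|$. Integration from $0$ has norm at most $1/y$, convolution with $\mu_{kj}$ has norm at most $\beta$, and $1/y+\beta\le y/4$. Hence the integrated form of (\ref{eq:model}) is a contraction on the velocities, and its solution satisfies
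\[
y\|\dot z_k\|\le\|\ddot z_k\|\le\frac y4\Big(\|\dot z_k\|+\max_{j:\,p_{kj}>0}\|\dot z_j\|\Big).
\]
So $\|\dot z_k\|$ is at most one third of the maximum on the right. Let $n_s=\max\{\|\dot z_k\|:d_k\ge s\}$. Then $n_s\le n_{s-1}/3$ and $n_0=\max(1,n_1)$, so $n_s\le3^{-s}$. This is the case $i=1$. Integration gives $i=0$, and the display gives $i=2$.\QED

The frequency response $a_k(\nu)=\nu^2\hat z_k(\nu)$ satisfies $a_0=1$ and
\begin{equation}\label{eq:freq}
\nu^2a_k+\sum_jp_{kj}\big(1+\nu\hat\mu_{kj}(\nu)\big)(a_k-a_j)=0\qquad(k\ge1)
\end{equation}
for $\Re\nu>y$. By Cramer's rule it extends meromorphically to $\Re\nu>0$. If some $Z_k^{(i)}$ is finite, the Laplace integral for $a_k$ converges on this half plane and agrees with the extension. In particular
\begin{equation}\label{eq:apriori}
|1-a_k(\nu)|\le\frac{|\nu|^2Z_k}{\Re\nu}=\frac{Z_k}{\Re(1/\nu)}\qquad(\Re\nu>0).
\end{equation}

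Write $(Lu)_k=\sum_jp_{kj}(u_k-u_j)$ for $k\ge1$. For real $x\in(0,1/W]$, let $L_x$ be the same operator with weights $p_{kj}(1+x\hat\mu_{kj}(x))$. These are nonnegative because $\beta x\le\frac12$. By looking at a negative minimum we get the \emph{minimum principle}: if $u_0=0$ and $(x^2+L_x)u\ge0$, then $u\ge0$. So (\ref{eq:freq}), which at $\nu=x$ reads $(x^2+L_x)a=0$, is nonsingular there. The next lemma lets us compare $L_x$ with $L$.

\begin{lem}\label{lem:square}
For $0<x\le1/W$, every real vector $u$ and every $k\ge1$,
\[
\big((x^2+L_x)u^2\big)_k\le2u_k(Lu)_k+W^2x^2u_k^2 .
\]
\end{lem}

\Proof Put $\Delta=u_j-u_k$ and $\tau=x\hat\mu_{kj}(x)$, so that $|\tau|\le\beta x\le\frac12$. Then
\[
(1+\tau)(u_k^2-u_j^2)=-2u_k\Delta-\big[(1+\tau)\Delta^2+2\tau u_k\Delta\big]\le-2u_k\Delta+\frac{\tau^2u_k^2}{1+\tau}.
\]
The last term is at most $2\beta^2x^2u_k^2$. Multiply by $p_{kj}$, sum over $j$, and use $1+2\beta^2\le W^2$.\QED

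Let $X$ be the continuous time walk that jumps from $k$ to $j$ at rate $p_{kj}$. Let $T_j$ be its hitting time of $j$, and $T=T_0$. The means $h_k=\E_kT$ satisfy $Lh=1$ and $h_k\ge d_k$. We put $h_*=\max_kh_k$. The reduced Laplacian $P$ is the $N\times N$ matrix of $L$ on vectors with $u_0=0$. Since $I-P$ is substochastic and the walk reaches $0$, the Perron--Frobenius theorem shows that $P$ has an eigenvalue $\lambda\in(0,1]$ and that all eigenvalues have real part at least $\lambda$. The function
\[
G_k(\theta)=\E_ke^{\theta T}\qquad(\Re\theta<\lambda)
\]
is the solution of $LG=\theta G$, $G_0=1$. It extends to a rational function of $\theta$.

\begin{lem}\label{lem:mgf}
For $0\le\theta<\lambda$ we have $G_k(\theta)\le(1-\theta/\lambda)^{-N}$.
\end{lem}

\Proof The matrix $\Gamma=(P-\theta)^{-1}$ has entries $\Gamma_{kj}=\E_k\int_0^Te^{\theta t}1_{\{X_t=j\}}dt$, and $G'=\Gamma G$. Put $F_{kj}=\E_k[e^{\theta T_j};T_j<T]$. The strong Markov property gives $\Gamma_{kj}=F_{kj}\Gamma_{jj}$ and $F_{kj}G_j\le G_k$. Therefore $G_k'/G_k\le\operatorname{tr}\Gamma\le N/(\lambda-\theta)$. Now integrate from $0$.\QED

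\section{Laplace Transform and Hitting Times}

The strategy is to evaluate $a_k$ at a small positive \emph{real} number, so that no poles or residues are needed. The random walk bounds this value from below. Proposition \ref{prop:speed} bounds it from above, unless the transient is large.

\begin{theo}\label{theo:hit}
For every flock (\ref{eq:model}) and every follower $k$:\\
{\bf i)} $Z_k\ge h_k^2/(3Wh_*^{3/2})$. In particular $Z\ge\sqrt{h_*}/(3W)$.\\
{\bf ii)} Let $t\ge d_k$ and $x=d_k/(16W^3t)$. Then for $i=0,1,2$,
\begin{equation}\label{eq:CV}
3+x^{1-i}Z_k^{(i)}\ \ge\ \PP_k(T\le t)^2\,\exp\big(\gamma\,d_k^2/t\big).
\end{equation}
If $t\ge h_k$, the factor $\PP_k(T\le t)^2$ may be omitted.
\end{theo}

\Proof i) Take $x=1/(W\sqrt{h_*})$. Lemma \ref{lem:square} gives $(x^2+L_x)h^2\le3h_*$, while $(x^2+L_x)(1-a(x))=x^2$. By the minimum principle, $1-a_k(x)\ge x^2h_k^2/(3h_*)$. By (\ref{eq:apriori}) the left side is at most $xZ_k$.

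ii) Note that $x\le1/W$. Put $s=W^2x^2/2$ and $u_j=\E_je^{-sT}$. Then $Lu=-su$, so Lemma \ref{lem:square} gives $(x^2+L_x)u^2\le0$. By the minimum principle,
\begin{equation}\label{eq:low}
a_k(x)\ge u_k^2\ge\PP_k(T\le t)^2\,e^{-W^2x^2t}.
\end{equation}
If $t\ge h_k$, Jensen's inequality gives $u_k\ge e^{-st}$, and the probability can be dropped.

Now assume $Z_k^{(i)}<\infty$ and split the integral
\[
a_k(x)=x^{2-i}\int_0^\infty e^{-x\tau}z_k^{(i)}(\tau)\,d\tau
\]
at $t_0=d_k/(4W)$. By Proposition \ref{prop:speed} the part up to $t_0$ is at most
\[
(x/y)^{2-i}\,3^{-d_k}e^{d_k/2}\le e^{-d_k/2}\le e^{-xt_0/2}.
\]
Beyond $t_0$ use $z_k^{(i)}\le z_0^{(i)}+Z_k^{(i)}$. The first term contributes at most $(1+xt_0)e^{-xt_0}\le2e^{-xt_0/2}$, and the second contributes $x^{1-i}Z_k^{(i)}e^{-xt_0}$. Altogether
\[
a_k(x)\le\big(3+x^{1-i}Z_k^{(i)}\big)\,e^{-xd_k/(8W)}.
\]
Compare this with (\ref{eq:low}). For our $x$ we have $xd_k/(8W)-W^2x^2t=\gamma d_k^2/t$.\QED

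Taking $i=0$ and $t=h_k$ gives (\ref{eq:A}). Read in the other direction, (\ref{eq:CV}) says that a flock with moderate transients obeys a Gaussian bound like the one proved by Carne \cite{Ca} and Varopoulos \cite{Va} for reversible walks. Finite propagation speed is also the idea behind Carne's proof.

\begin{cory}\label{cory:drift}
Suppose some vector $\phi$ satisfies $\phi_0=0$, $L\phi\ge1$ and $\phi_k\le Ad_k$. Then, whatever the measures $\mu_{kj}$ are,
\[
Z_k^{(i)}\ge\frac{e^{\gamma d_k/A}-3}{16W^3A}\qquad(i=0,1,2).
\]
\end{cory}

\Proof Since $P^{-1}\ge0$ we have $h\le\phi$. Take $t=Ad_k$ in (\ref{eq:CV}).\QED

So any drift toward the leader makes position error, velocity error and acceleration all exponentially large. For example, the strings of \cite{HKA} have, after rescaling time,
\[
p_{k,k-1}=(1+\eta)\alpha_k/m_k,\qquad p_{k,k+1}=(1-\eta)\alpha_{k+1}/m_k,
\]
with $\alpha_k$ and $m_k$ between two positive constants. For $0<\eta<1$ a multiple of $\phi_k=\sum_{j\le k}1/\alpha_j$ satisfies the hypothesis. This proves the exponential growth of the control effort that was observed numerically there.

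\section{The Dominant Pole}

We now turn to uniform flocks, and ask what it costs to keep the smallest eigenvalue $\lambda$ away from zero. For a uniform flock, (\ref{eq:freq}) says that
\begin{equation}\label{eq:aG}
a_k(\nu)=G_k\Big(\frac{-\nu^2}{1+\nu\hat\mu(\nu)}\Big).
\end{equation}
As $\nu$ ranges over the right half plane, the argument of $G_k$ covers a neighborhood of $0$ except for a thin cusp around the positive axis. We open this cusp into a strip and use a Phragm\'en--Lindel\"of argument to control $G_k$ inside it.

\begin{prop}\label{prop:PL}
For a uniform flock put $\Phi(r)=\log G_k(r^{-2})$. If $r'\ge r>\lambda^{-1/2}$, then
\[
\Phi(r')\le\log(1+Z_k)+2e^{-(r'-r)/W}\,\Phi(r).
\]
\end{prop}

\Proof Assume $Z_k<\infty$, and consider the even rational function $F(\xi)=G_k(-\xi^{-2})$. Let $\Re\xi=W$. On the disk $|u-\xi|\le\beta$ we have $\Re u>1$, so $\hat\mu(1/u)$ is analytic there and bounded by $\beta$. Since $|\xi|>2\beta$, on the boundary circle
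\[
|u^2-\xi^2|\ge\beta(2|\xi|-\beta)>\beta(|\xi|+\beta)\ge|u\,\hat\mu(1/u)|.
\]
By Rouch\'e's theorem the disk contains a solution of $u^2+u\hat\mu(1/u)=\xi^2$. For this $u$, (\ref{eq:aG}) gives $F(\xi)=a_k(1/u)$, and (\ref{eq:apriori}) gives $|F(\xi)|\le1+Z_k$. Since $F$ is even, the same bound holds for $\Re\xi=-W$.

In the half strip $|\Re\xi|\le W$, $\Im\xi\ge r$ we have $|\xi^{-2}|\le r^{-2}<\lambda$. So $F$ is analytic there, $|F|\le e^{\Phi(r)}$, and $F\to1$ at infinity. The function
\[
\log|F(\xi)|-\log(1+Z_k)-2\Phi(r)\cos\Big(\frac{\Re\xi}W\Big)\,e^{-(\Im\xi-r)/W}
\]
is subharmonic. It is nonpositive on the two sides, at infinity, and also on the bottom, because $2\cos1>1$. Hence it is nonpositive at $\xi=\ii r'$.\QED

\begin{theo}\label{theo:gap}
For every uniform flock and every follower $k$,
\[
\log(3+Z_k)\ \ge\ \frac{c\,d_k}{\lambda^{-1/2}+\log(N/d_k)}\,.
\]
\end{theo}

\Proof Let $\Lambda=\log(3+Z_k)$, which we may assume finite. Choose
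\[
r=\sqrt{2/\lambda},\qquad r'=r+W\log^+(N/\Lambda).
\]
Lemma \ref{lem:mgf} gives $\Phi(r)\le N$, so Proposition \ref{prop:PL} gives $\Phi(r')\le3\Lambda$. By Jensen's inequality $h_k\le3\Lambda r'^2$. On the other hand $\gamma d_k^2\le\Lambda h_k$ by Theorem \ref{theo:hit}. Thus $s=d_k/\Lambda$ satisfies
\[
s\le\sqrt{3/\gamma}\;r'\le C\big(\lambda^{-1/2}+\log(N/d_k)+\log^+s\big).
\]
Since $C\log^+s\le s/2+C'$ and $\lambda\le1$, the last term can be absorbed.\QED

The term $\lambda^{-1/2}$ is attained by weakly asymmetric strings, as we will see in the next section. The logarithm is attained as well.

\begin{theo}\label{theo:sharp}
Fix $b>0$. For all integers $D\ge\ell\ge2$ there is a standard flock on an acyclic graph, with $\lambda=1$ and $N\le De^{C\ell}$, in which some agent $k$ has
\[
d_k=D\qquad\text{and}\qquad Z_k\le C\,\ell^4e^{6D/\ell}.
\]
\end{theo}

For $\ell\le D/\log D$ this matches Theorem \ref{theo:gap} up to the constant $c$. For $\ell=D$ it gives polynomial growth in the distance although all Laplacian eigenvalues equal $1$. So the exponential growth with distance found in \cite{HMHS1,HMHS2} does not hold on all graphs.

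\medskip
\Proof We use Runge's method of pushing poles, in a form that keeps all coefficients nonnegative. Let $\alpha=\ell^{-2}$, $\delta=b/(2\sqrt{2+b^2})<\frac12$, and
\[
\Omega=\{\theta\in\mathbb C:\ |\theta-u|\ge\delta u^{3/2}\text{ for all }u\in[\alpha,1]\}.
\]
This set contains the disk $|\theta|\le\alpha/2$. It also contains the points $\theta(\omega)=\omega^2/(1+\ii b\omega)$, $\omega\in\mathbb R$. Indeed, if $|\theta(\omega)|>u/2$, then $\omega^2>u/2$, and so
\[
|\Im\theta(\omega)|=|\theta(\omega)|\,\frac{b|\omega|}{\sqrt{1+b^2\omega^2}}\ge\delta u^{3/2}.
\]

\emph{Step 1.} We claim that for each $u_0\in[\alpha,1]$ there is a polynomial $Q$ of degree at most $e^{C\ell}$, with nonnegative coefficients, $Q(0)=0$, $Q'(0)>0$ and $Q(1)=1$, such that
\begin{equation}\label{eq:Q}
\Big|Q\Big(\frac1{1-\theta}\Big)\Big|\le e^{3/\ell}\,\Big|\frac{u_0}{u_0-\theta}\Big|\qquad(\theta\in\Omega).
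\end{equation}
Define $r_j=\delta u_j^{3/2}$ and $u_{j+1}=\min(1,u_j+r_j/4)$. Each step that does not end at $1$ lowers $u_j^{-1/2}$ by at least $\delta/16$, so $u_J=1$ for some $J\le16\ell/\delta$. The functions $y_j=r_j/(u_j-\theta)$ satisfy $|y_j|\le1$ on $\Omega$, and
\[
y_j=\psi_j(y_{j+1}),\qquad\text{where}\qquad\psi_j(y)=\frac{r_j\,y}{r_{j+1}-(u_{j+1}-u_j)y}.
\]
The Taylor series of $\psi_j$ has nonnegative coefficients and converges for $|y|<4$, and $\psi_j(2)\le4$.

Let $n_0$ be the least integer with $2^{n_0}\ge4\ell^3/\delta$, and put $n_j=4^jn_0$. Start with $Q_0(y)=u_0y/r_0$, and let $Q_{j+1}$ be the Taylor polynomial of order $n_{j+1}$ of $Q_j\circ\psi_j$. All these polynomials have nonnegative coefficients, no constant term and a positive linear term. We have $Q_0(1)\le\ell/\delta\le2^{n_0}$. If $Q_j(1)\le2^{n_j}$, then $Q_j(\psi_j(2))\le8^{n_j}$. It follows that $Q_{j+1}(1)\le2^{n_{j+1}}$, and that the discarded terms add up to at most
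\[
|y|\,2^{-n_{j+1}}8^{n_j}=|y|\,2^{-n_j}\qquad(|y|\le1).
\]
On $\Omega$ we have $|y_{j+1}|\,|u_0-\theta|\le r_{j+1}+1\le2$. Summing over $j$ gives
\[
\Big|Q_J(y_J)-\frac{u_0}{u_0-\theta}\Big|\le\frac{4\cdot2^{-n_0}}{|u_0-\theta|}\le\frac1\ell\,\Big|\frac{u_0}{u_0-\theta}\Big|.
\]
Here $y_J=\delta/(1-\theta)$, and $\theta=0$ shows that $Q_J(\delta)\ge1-1/\ell$. Since $(\ell+1)/(\ell-1)\le e^{3/\ell}$, the polynomial $Q(w)=Q_J(\delta w)/Q_J(\delta)$ satisfies the claim.

\emph{Step 2.} Write $Q(w)=\sum_{s=1}^nq_sw^s$. To a given agent $v_0$ attach agents $v_1,\dots,v_n$ as follows. For $s<n$, agent $v_s$ observes $v_{s-1}$ with weight $1$. Agent $v_n$ observes each $v_{s-1}$, $1\le s\le n$, with weight $q_s$. Then $G_{v_n}=Q(1/(1-\theta))\,G_{v_0}$, and $d_{v_n}=d_{v_0}+1$ because $q_1>0$.

Let $\mathcal T_D$ be the Chebyshev polynomial and $\zeta(\theta)=(1+\alpha-2\theta)/(1-\alpha)$. The $D$ zeros of $\mathcal T_D(\zeta(\theta))$ lie in $[\alpha,1]$. Build one block for each of them, and join the blocks in series, starting from the leader and ending at an agent $k$. Then $d_k=D$ and $N\le De^{C\ell}$. The matrix $P$ is triangular with unit diagonal, so $\lambda=1$ and the flock is asymptotically stable.

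\emph{Step 3.} By (\ref{eq:Q}), on $\Omega$ we have $|G_k(\theta)|\le e^{3D/\ell}\,\mathcal T_D(\zeta(0))/|\mathcal T_D(\zeta(\theta))|$. Here
\[
\mathcal T_D(\zeta(0))\le\Big(\frac{\ell+1}{\ell-1}\Big)^D\le e^{3D/\ell}.
\]
At each zero of $\mathcal T_D$ we have $|\mathcal T_D'|\ge D$. By partial fractions, $|\mathcal T_D(\zeta)|$ is therefore at least the distance from $\zeta$ to the nearest zero, which on $\Omega$ is at least $\delta\ell^{-3}$. Hence $|G_k|\le K:=\ell^3e^{6D/\ell}/\delta$ on $\Omega$.

Since $G_k(0)=1$, the Schwarz lemma on the disk $|\theta|\le\alpha/2$ gives $|1-G_k(\theta)|\le\min(2K,4K\ell^2|\theta|)$ on $\Omega$. The function $z_0-z_k$ decays exponentially and has Fourier transform $(G_k(\theta(\omega))-1)/\omega^2$, where $|\theta(\omega)|\le\omega^2$. By Fourier inversion,
\[
Z_k\le\frac1{2\pi}\int_{\mathbb R}\min\big(4K\ell^2,\,2K\omega^{-2}\big)\,d\omega\le2K\ell .
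\]
This is the stated bound.\QED

\section{Impulse Stability}\label{sec:impulse}

To obtain necessary and sufficient conditions we need an upper bound. Call a standard flock \emph{reversible} if there are masses $m_k>0$ with $m_kp_{kj}=m_jp_{jk}$ for all followers $j,k$. Then $P$ has positive real spectrum, so the flock is asymptotically stable. Let $M=\sum_{k\ge1}m_k$, and let $R_k$ be the effective resistance between $k$ and $0$ for the conductances $c_{kj}=m_kp_{kj}$. The following is the usual energy estimate; compare \cite{HKA} for strings.

\begin{prop}\label{prop:energy}
In a reversible flock, $Z_k$ and $Z_k^{(1)}$ are at most $\sqrt{MR_k}$.
\end{prop}

\Proof The errors $e_k=z_0-z_k$ satisfy $\ddot e=-L(e+b\dot e)$ for $t>0$. So the energy $\sum_km_k\dot e_k^2+\sum_{\rm edges}c_{kj}(e_k-e_j)^2$ does not increase, and it starts at $M$. By the Dirichlet principle $e_k^2\le MR_k$. Also $\dot e_k^2\le M/m_k$, and $R_k\ge1/\sum_jc_{kj}\ge1/m_k$.\QED

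If any agent may become the leader, this determines the order of the transients on every reversible network.

\begin{cory}\label{cory:anyleader}
Take an irreducible reversible walk on $\{0,\dots,N\}$ with total jump rates at most $1$, and put $t_{\rm hit}=\max_{j,k}\E_kT_j$. Let $Z^*$ be the largest value of $Z$ among the standard flocks obtained by making one agent the leader. Then
\[
\frac{\sqrt{t_{\rm hit}}}{3W}\le Z^*\le\sqrt{2\,t_{\rm hit}}\,.
\]
\end{cory}

\Proof The lower bound is Theorem \ref{theo:hit}(i). The upper bound follows from the commute time identity $\E_kT_0+\E_0T_k=(M+m_0)R_k$; see \cite[Chapter 3]{AF}.\QED

For a prescribed leader the second mechanism in (\ref{eq:A}) is needed too. Consider the box $\{1,\dots,n\}^q$, with any one of its sites as leader. Fix weights $p_j^\pm>0$, $1\le j\le q$, of total sum at most $1$. Each follower observes its neighbor in the direction $\pm e_j$ with weight $p_j^\pm$, if that neighbor is in the box.

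\begin{theo}\label{theo:lattice}
With constants that depend only on $\beta$ and the weights:\\
{\bf i)} If $p_j^+\ne p_j^-$ for some $j$, then $Z\ge e^{cn}$ for all large $n$, for every position of the leader and all measures $\mu_{kj}$.\\
{\bf ii)} A standard flock has $Z\le e^{Cn}$. If $p_j^+=p_j^-$ for all $j$, it has $Z\le Cn^{(q+1)/2}$.
\end{theo}

\Proof Let $o$ be the site of the leader. If the walk is not stopped at $o$, its coordinates are independent birth and death chains. It is reversible, with a product stationary law $\pi$.

i) We may assume $v=p_1^--p_1^+>0$. Fix a small $c_0>0$, and suppose first that $\pi(o)\le e^{-c_0n}$. Let $p\le1$ be the total jump rate at $o$. The mean return time to $o$ equals $1/(p\,\pi(o))$ and is at most $1/p+h_*$. So $h_*\ge e^{c_0n}-1$, and Theorem \ref{theo:hit}(i) applies.

Now suppose $\pi(o)>e^{-c_0n}$. The first marginal of $\pi$ decays geometrically, so $o_1\le n/2$ if $c_0$ is small and $n$ is large. Let $k$ be $o$ with its first coordinate replaced by $n$, so that $d_k\ge n/2$. The first coordinate reaches $o_1$ in mean time at most $n/v$. It therefore does so before $t=2n/v$ with probability at least $\frac12$. By the spectral theorem, a reversible continuous time chain is at its starting point, at any time, with at least the stationary probability. Applying this to each coordinate gives
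\[
\PP_k(T\le t)\ge\PP_k(X_t=o)\ge\pi(o)/2 .
\]
Now (\ref{eq:CV}) gives $3+Z_k\ge\frac14\exp(\gamma vn/8-2c_0n)$, which suffices if $c_0<\gamma v/16$.

ii) Take $m_k=\pi(k)$. Then $M\le1$ and $R_k\le Cn/\min\pi$. We always have $\min\pi\ge e^{-Cn}$, and in the symmetric case $\pi=n^{-q}$. Apply Proposition \ref{prop:energy}.\QED

We return to the string of \cite{VT}, where $p_{k,k-1}=1-\rho$ and $p_{k,k+1}=\rho$ for $k<N$, and $p_{N,N-1}=1$. Recall that it is called \emph{impulse stable} if it is asymptotically stable and $\limsup_N(Z_N^{(i)})^{1/N}\le1$ for $i=0,1,2$. We allow $\rho\in(0,1)$ to depend on $N\ge2$. Put
\[
\kappa=\frac{1-\rho}\rho,\qquad\varepsilon=\tfrac12|\log\kappa|,\qquad S=\frac{\sinh N\varepsilon}{\sinh\varepsilon}=\sum_{j=0}^{N-1}\cosh\big((N-1-2j)\varepsilon\big).
\]
Then $\tanh\varepsilon=|1-2\rho|$ and $S\le Ne^{N\varepsilon}$.

\begin{theo}\label{theo:string}
The string has $Z\le\sqrt2\,S$. Moreover:\\
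{\bf i)} If $\rho\ge\frac12$, then $Z_N\ge S/(3W)$.\\
{\bf ii)} If $\rho<\frac12$, then $Z_N\ge16W^3\big(e^{\gamma(1-2\rho)N}-3\big)/(1-2\rho)$.\\
{\bf iii)} If $\rho<\frac12$ and $\varepsilon\le\frac12$, then
\[
\log(1+Z_N)\ge N\varepsilon\Big(1-C\sqrt{\varepsilon\log(1/\varepsilon)}\Big)-\log(1+N\varepsilon).
\]
\end{theo}

\Proof The string is reversible with $c_{j,j+1}=\kappa^{-j}$, and $m_k$ is the sum of the conductances at $k$. With sums over $0\le j<N$, we get $MR_k\le2\sum\kappa^{-j}\sum\kappa^j=2S^2$. This gives the upper bound. Solving $Lh=1$ gives
\[
h_*=h_N=\sum_{k=1}^N\frac{m_k+\dots+m_N}{c_{k-1,k}}=N+2\sum_{0\le i<j<N}\kappa^{i-j}.
\]
For $\kappa\le1$ this is at least $S^2$, and i) follows from Theorem \ref{theo:hit}(i). For $\kappa>1$ it is at most $t=N/(1-2\rho)$, and ii) follows from Theorem \ref{theo:hit}(ii).

For iii), let $0\le\sigma\le\varepsilon$ and $\theta=1-\cosh\sigma/\cosh\varepsilon$. Since $2\sqrt{\rho(1-\rho)}=1/\cosh\varepsilon$, substitution shows that the positive vector
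\[
u_k=e^{k\varepsilon}\Big(\cosh((N-k)\sigma)+\tanh\varepsilon\,\frac{\sinh((N-k)\sigma)}{\tanh\sigma}\Big)
\]
solves $Lu=\theta u$; at $\sigma=0$ we take the limit. Pairing this equation with the positive left Perron vector of $P$ shows that $\theta<\lambda$. In particular
\begin{equation}\label{eq:thetastar}
\lambda>\theta_*:=1-1/\cosh\varepsilon .
\end{equation}
Thus $G_N(\theta)=u_N/u_0$, and since $\tanh N\sigma\le N\tanh\sigma$,
\[
\frac{e^{N(\varepsilon-\sigma)}}{1+N\varepsilon}\le G_N(\theta)\le e^{N\varepsilon}.
\]
Apply Proposition \ref{prop:PL} with $r=\theta_*^{-1/2}$ and $r'=r+W\log(1/\varepsilon)$. As $\theta_*\le\varepsilon^2/2$, the value of $\sigma$ that belongs to $\theta=r'^{-2}$ satisfies
\[
\sigma^2/2\le(\theta_*-r'^{-2})\cosh\varepsilon\le2W\theta_*^{3/2}\log(1/\varepsilon)\cosh\varepsilon\le C\varepsilon^3\log(1/\varepsilon).
\]
The proposition gives $N(\varepsilon-\sigma)-\log(1+N\varepsilon)\le\log(1+Z_N)+2N\varepsilon^2$, and iii) follows.\QED

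Proposition \ref{prop:energy} bounds the velocity errors by $\sqrt2\,S$ as well, and then (\ref{eq:model}) bounds the accelerations by $CS$. So the theorem locates the transition completely.

\begin{cory}\label{cory:window}
The strings with $\rho=\rho_N$ are impulse stable if and only if $\rho_N\to\frac12$. The transient $Z_N$ is polynomially bounded if and only if $|\rho_N-\frac12|=O(N^{-1}\log N)$, and it is $O(N)$ if and only if $|\rho_N-\frac12|=O(N^{-1})$. If $\rho_N\to\frac12$ and $|1-2\rho_N|\,N/\log N\to\infty$, then
\[
\log Z_N\sim|1-2\rho_N|\,N .
\]
\end{cory}

The same estimates show that (\ref{eq:A}) is of optimal order. If $\rho$ stays away from $0$, the string has $\log Z\le C(N^2/h_N+\log h_N)$, with $C$ depending on the lower bound for $\rho$. For $\rho<\frac12$ and $N^{-1}\log N\le\varepsilon\le1$, (\ref{eq:thetastar}) gives $\log Z\le CN\sqrt\lambda$. So the term $\lambda^{-1/2}$ in (\ref{eq:B}) is also of optimal order.

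Finally, define the \emph{stability margin} of a standard flock as minus the largest real part of its eigenvalues. These are the roots of $\nu^2+bu\nu+u$, where $u$ runs through the spectrum of $P$.

\begin{cory}\label{cory:margin}
Fix $b,\alpha,A>0$. For large $N$, every standard flock of depth $D=\max_kd_k\ge N^\alpha$ with $Z\le N^A$ has stability margin at most
\[
C\,\frac{\log^2N}{D^2}\,,
\]
where $C$ depends on $b$ and $A$. Strings with polynomial transients attain this order.
\end{cory}

\Proof Theorem \ref{theo:gap} gives $\lambda^{-1/2}+\log N\ge cD/((A+1)\log N)$. For large $N$ this forces $\lambda\le C\log^2N/D^2$. The two roots that belong to $u=\lambda$ add up to $-b\lambda$, so the margin is at most $b\lambda/2$.

Conversely, take the string with $\rho<\frac12$ and $\varepsilon=N^{-1}\log N$. It has $Z\le\sqrt2\,N^2$, and $\lambda\ge c\varepsilon^2$ by (\ref{eq:thetastar}). The spectrum of $P$ is real. Nonreal roots $\nu$ have real part $-bu/2$, and real roots are at most $-1/b$. So the margin is at least $\min(b\lambda/2,1/b)$.\QED

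Thus, among standard flocks whose depth is a power of $N$, a stability margin independent of $N$ always comes with superpolynomial transients, whatever the graph and the weights.

Two questions remain open here. We have no sufficient condition for polynomial transients on general nonreversible networks. Also, Theorem \ref{theo:sharp} concerns one distant agent, and other agents in that construction have large transients. We do not know whether the logarithm in (\ref{eq:B}) is needed when $Z_k$ is replaced by $Z$.

\end{document}
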